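\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Eb}{\overline{\mathbf{E}}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Pid}{P_{\mathrm{id}}}
\newcommand{\Pno}{P_{\mathrm{noisy}}}
\newcommand{\Pun}{P_{\mathrm{unif}}}
\newcommand{\Pwn}{P_{\mathrm{wn}}}

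\title{A Sharp Noise Threshold for Random Circuit Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Experiments with noisy random quantum circuits rely on two approximations. The linear cross-entropy benchmark (XEB) is taken as an estimate of the fidelity, and the output is taken to be a mixture of the ideal and the uniform distribution. On $n$ qudits, both are expected to hold when the local error rate $\eps$ is below a constant times $1/n$, and the first is predicted to fail at a sharp threshold.

We prove these predictions for circuits of Haar-random gates with unital noise. For brickwork circuits in any dimension there is a constant $\kappa_c$ such that XEB and fidelity agree up to a constant factor if $\eps n<\kappa_c$, and separate exponentially in the depth if $\eps n>\kappa_c$. For a ring of qubits, $\kappa_c=2\log(5/4)$. For every architecture made of connected blocks of bounded depth, we prove both approximations below an explicit constant number of errors per block. The proof treats the support of an operator as a spreading process on a dynamic graph and aggregates its growth factors.
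\end{abstract}

\section{Introduction}

Random circuit sampling is a standard test of quantum processors~\cite{Boixo,Arute,Morvan}. A device runs a random circuit on $n$ qubits, and its samples are compared with the ideal output distribution through the linear cross-entropy benchmark. In large experiments almost every run contains an error, so interpreting the score takes some theory. One usually assumes that the score $F$ estimates the fidelity of the state, and that the output is close to the \emph{white-noise} distribution $F\Pid+(1-F)\Pun$.

Neither assumption holds at all noise levels. Morvan et al.~\cite{Morvan} and Ware et al.~\cite{Ware} identified a phase transition governed by $\eps n$, the expected number of errors per layer. Below a critical constant the score follows the fidelity. Above it, the score is dominated by local correlations and can be much larger. Their evidence comes from experiments, numerics and the analysis of transfer matrices. On the rigorous side, Dalzell, Hunter-Jones and Brand\~ao~\cite{DHBnoise} proved the white-noise approximation when $\eps$ is smaller than $1/n$ by a logarithmic factor. They gave numerical evidence that the correct condition has the form $\eps\le c/n$.

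The logarithm is a real obstacle. A random circuit needs order $\log n$ layers to scramble its input~\cite{DHB}. When $\eps n$ is constant, order $\log n$ errors occur in that time, so one cannot wait for scrambling to finish before accounting for the noise. A logarithmic loss also excludes the entire regime in which the transition takes place.

The problem resembles rumor spreading. The support of an operator spreads along the gates, which form a dynamic graph that is disconnected in every single round. Out, Rivera, Sauerwald and Sylvester~\cite{ORSS} analyze spreading processes on such graphs by writing the logarithm of the progress as a sum of growth factors, and comparing this sum with the aggregate of the expected factors. We write a similar sum for the signal that survives the noise.

\subsection{Our Contribution}

Our results concern fixed architectures with Haar-random two-qudit gates, local dimension $q\ge2$ and unital single-qudit noise.

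\begin{itemize}
\item \textbf{Sharp Threshold.} For brickwork circuits on the $D$-dimensional torus we prove that the predicted transition exists and is sharp (\cref{thm:sharp}). If $\eps n<\kappa_c$, then XEB and fidelity agree up to a constant factor at all depths beyond $O(\log n)$. If $\eps n>\kappa_c$, their ratio grows exponentially for depths between $O(\log n)$ and a constant times the side length. The constant $\kappa_c$ is the relaxation rate of the noiseless circuit, and it equals $2\log\frac{q^2+1}{2q}$ for $D=1$.

\item \textbf{Arbitrary Architectures.} Suppose that the circuit consists of connected blocks of bounded depth. If the expected number of errors in each block is below its noiseless relaxation rate, then XEB and fidelity agree up to a factor $e^{O(\eps n)}$ (\cref{thm:general}). For qubits, any constant below $\log(5/4)$ errors per block suffices, whatever the geometry. The noise may vary from one location to another.

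\item \textbf{White Noise.} Below half of this threshold, a circuit with $s=O(\eps^{-2})$ gates and Pauli noise is within expected total variation distance $O(F\eps\sqrt s)$ of white noise. For these architectures this establishes the condition $\eps\le c/n$ suggested in~\cite{DHBnoise}. For brickwork circuits, the factor one half is optimal in mean square (\cref{rem:half}).

\item \textbf{Covariance Bounds.} The framework of~\cite{ORSS} controls variances through negative correlation, which our process lacks. We prove instead that Haar-random gates preserve a Lee--Yang property (\cref{lem:LY}). This gives covariance bounds that do not depend on the geometry, including during the first $O(\log n)$ rounds.
\end{itemize}

\subsection{Related Work}

\paragraph{Noisy Random Circuits.} The closest work is~\cite{DHBnoise}. It covers one-dimensional and complete-graph circuits, and other regularly connected architectures provided that they anticoncentrate. Our reduction of the white-noise approximation to three second moments is taken from there. Liu et al.~\cite{Liu} studied the estimation of fidelity from random circuits, and Gao et al.~\cite{Gao} showed how XEB can overestimate it. The link between the critical noise rate and the spectral gap of the noiseless circuit is due to Ware et al.~\cite{Ware}. We know of no earlier proof that the weak-noise phase of a lattice circuit extends up to this value. Deshpande et al.~\cite{Deshpande} and Aharonov et al.~\cite{Aharonov} studied constant noise rates, where operators of low weight dominate. Our lower bound on XEB above the threshold rests on the same effect.

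\paragraph{Noiseless Random Circuits.} The Markov chain on supports goes back to~\cite{ODP,HL}. We use the associated two-state spin model~\cite{NVH} in the form given in~\cite{DHB}. Connected blocks were studied by Belkin et al.~\cite{Belkin}. Anticoncentration at logarithmic depth was proved for one-dimensional and complete-graph circuits in~\cite{DHB}. Recent preprints show that brickwork circuits, including two-dimensional ones, form relative-error $2$-designs at logarithmic depth~\cite{Brick1,Brick2}; see also~\cite{Unstructured}. Such results supply the hypothesis of~\cite{DHBnoise}, but do not remove its logarithmic loss. We need one noiseless estimate of this kind (\cref{lem:shrink}), which we prove in the form we use.

\paragraph{Methods.} Our sum of growth factors resembles that of~\cite{ORSS}. We use a random-cluster expansion in the style of Fortuin and Kasteleyn~\cite{FK}. Our zero-freeness lemma is modeled on the Lee--Yang theorem and Asano's contraction argument~\cite{LY,Asano}. Covariance bounds have been derived from zero-free regions in work on spectral independence~\cite{AASV,CLV}.

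\section{Models and Notation}

We first define the circuits, and then the two processes that describe their second moments.

\subsection{Notation}

\paragraph{Graph Notation.} Let $V$ be a set of $n$ qudits. An \emph{architecture} is a sequence $G_1,\dots,G_d$ of matchings on $V$, one for each round, with $s$ edges in total. It is \emph{$(\ell,L)$-connected} if the rounds are divided into $L$ intervals, called \emph{blocks}, such that each block has at most $\ell$ rounds and its matchings together form a connected graph on $V$. In that case $(n-1)L\le s\le \ell nL/2$. A set $J\subseteq V$ is \emph{proper} if $J\ne\emptyset,V$. An edge \emph{splits} $J$ if exactly one of its endpoints lies in $J$.

\paragraph{Mathematical Notation.} Logarithms are natural. Implied constants may depend on the parameters that a statement declares fixed, and $n$ is always large in terms of these. We put
\[
p:=1-q^{-2},\qquad \bar p:=\frac{p}{1-q^{-2n}},\qquad \eta:=\frac{2q}{q^2+1}<1.
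\]

\subsection{Noisy Random Circuits}

The circuit starts in the state $|0^n\rangle$. In round $t$, an independent Haar-random gate acts on each edge of $G_t$. Then a unital channel $\mathcal N_a$ acts at every \emph{location} $a=(t,i)$, where $i$ is covered by $G_t$. As in~\cite{DHBnoise}, the circuit ends with noiseless Haar-random single-qudit gates and a measurement in the computational basis. Let $\rho_{\mathrm{noisy}}$ be the final state and $\Pno$ the output distribution. The same gates without noise give $\rho_{\mathrm{id}}$ and $\Pid$.

Let $\mathsf R_a$ be the restriction of $\mathcal N_a$ to traceless Hermitian matrices, and define
\[
\lambda_a:=\frac{\tr \mathsf R_a}{q^2-1},\qquad u_a:=\frac{\tr \mathsf R_a^{T}\mathsf R_a}{q^2-1},\qquad \eps_a:=p(1-\lambda_a),\qquad \gamma_a:=u_a-\lambda_a^2\ge0.
\]
We call $\eps_a$ the \emph{error rate}, and write $\eps:=\max_a\eps_a$. The parameter $\gamma_a$ measures coherence. For a Pauli channel, such as depolarizing or dephasing noise, $\eps_a$ is the probability of an error and $\gamma_a\le\|\mathsf R_a-I\|^2\le4\eps_a^2$.

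\begin{definition}
With expectations over the gates, let
\[
Z_0:=q^n\E\sum_x\Pid(x)^2,\qquad Z_1:=q^n\E\sum_x\Pid(x)\Pno(x),\qquad Z_2:=q^n\E\sum_x\Pno(x)^2.
\]
The normalized \emph{XEB}, the normalized \emph{fidelity} and the \emph{white-noise distribution} are
\[
F:=\frac{Z_1-1}{Z_0-1},\qquad \Phi:=\frac{\E\tr(\rho_{\mathrm{id}}\rho_{\mathrm{noisy}})-q^{-n}}{1-q^{-n}},\qquad \Pwn:=F\Pid+(1-F)\Pun.
\]
\end{definition}

\subsection{The Support Process}

The \emph{support process} $(S_t)_{t\geq 0}$ starts from a set $S_0$ that contains each vertex independently with probability $1-1/q$. In round $t$ the edges $e\in G_t$ act independently. If the current set $S$ misses $e$, nothing happens. Otherwise $S\cap e$ is replaced by $e$ with probability $\frac{q^2-1}{q^2+1}$, and by each single endpoint with probability $\frac1{q^2+1}$. Write $\Pi_e$ and $\Pi_t$ for the transition operators of an edge and of a round.

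Let $\pi$ be the product measure of density $p$. Then $\Pi_t$ is the conditional expectation under $\pi$, given which edges of $G_t$ are missed and given the states of the uncovered vertices. In particular it is self-adjoint, so it also describes the evolution of densities. A nonempty set never becomes empty.

\begin{lemma}\label{lem:moments}
For numbers $x=(x_a)$, let $\wt(x)$ be the product of $x_{(t,i)}$ over the locations $(t,i)$ with $i\in S_t$. Then $Z_0,Z_1,Z_2$ equal $q^n\E[(q+1)^{-|S_d|}\wt(x)]$ for $x=1,\lambda,u$, respectively. Moreover, $\E\tr(\rho_{\mathrm{id}}\rho_{\mathrm{noisy}})=\E\wt(\lambda)$.
\end{lemma}

\begin{proof}
Consider two circuits that share their gates, with states $\rho,\rho'$. By Haar invariance, we may insert shared random single-qudit gates on all qudits at the start, and directly before and after each channel. Fix a basis of Hermitian $q\times q$ matrices with $\tr(OO')=q\,\one_{O=O'}$. We take the identity, $q-1$ traceless diagonal matrices, and $q^2-q$ matrices with zero diagonal, and form their tensor products.

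The basis elements with a given support span an absolutely irreducible representation of $U(q)^n$, and different supports give inequivalent representations. By Schur's lemma, the matrix $\E[\tr(O\rho)\tr(O'\rho')]$ is diagonal, with entries that depend only on the support. Give a set $S$ the mass $q^{-n}$ times the sum of the entries with support $S$. Initially this is the law of $S_0$.

A gate on $e$ spreads the mass of the operators that are nontrivial on $e$ evenly over the $q^4-1$ possibilities, which is the rule $\Pi_e$. Channels $\mathsf R,\mathsf R'$ on qudit $i$ in the two circuits multiply the mass of each $S\ni i$ by $\tr(\mathsf R^T\mathsf R')/(q^2-1)$. Finally, $\E\tr(\rho\rho')$ is the total mass. The overlap of the output distributions counts only diagonal basis elements, which form a fraction $(q+1)^{-|S|}$ of those with support $S$.
\end{proof}

We write $\bar\pi$ for $\pi$ conditioned on $S\ne\emptyset$, whose marginals are $\bar p$, and $\Eb$ for the expectation conditioned on $S_0\neq\emptyset$. Under this conditioning, $S_0$ has density $\varphi(S):=(q^n+1)(q+1)^{-|S|}$ with respect to $\bar\pi$. Removing the contribution of the empty set from \cref{lem:moments} gives, for the same three choices of $x$,
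\begin{equation}\label{eq:Z}
Z_j-1=\frac{q^n-1}{q^n+1}\,\Eb\big[\varphi(S_d)\wt(x)\big],\qquad\text{and}\qquad \Phi=\Eb\wt(\lambda).
\end{equation}
On complex functions of nonempty sets we use the bilinear form $\langle f,g\rangle:=\bar\pi(fg)$ and the norm $\|\cdot\|$ of $L^2(\bar\pi)$. For an interval $I$ of rounds, $\sigma(I)$ denotes the norm of the product of the $\Pi_t$, $t\in I$, on functions of mean zero. We write $\sigma_b$ when $I$ is the $b$-th block.

\subsection{The Spin Representation}

For $J\subseteq V$, let $\mu_J$ be $q^{|J|}$ times the law of a random subset of $J$ that keeps each element with probability $p$. These measures form a basis of the signed measures on subsets of $V$. Let $\chi_J(S):=\one_{S\cap J=\emptyset}$. Define a matrix $K_e$ by $K_e(J,J)=1$ if $e$ does not split $J$, and by
\[
K_e(J,J\cup e)=K_e(J,J\setminus e)=\eta/2
\]
if it does; all other entries vanish. It is invariant under taking complements. The matrix $K_e(J,J')q^{|J'|-|J|}$ is stochastic, and we call the resulting Markov chain the \emph{growth chain}. Checking the four states of $e$ gives
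\begin{equation}\label{eq:dual}
\mu_J\Pi_e=\sum_{J'}K_e(J,J')\mu_{J'},\qquad \Pi_e\chi_J=\sum_{J'}K_e(J,J')q^{|J'|-|J|}\chi_{J'}.
\end{equation}
Let $K_I$ be the ordered product of the $K_e$ over an interval $I$, and let $c_t(J):=\sum_{J_0}K_{[1,t]}(J_0,J)$. Since $S_0$ has law $(q+1)^{-n}\sum_J\mu_J$, and $(q+1)^{-|S|}$ has integral $1$ under every $\mu_J$, we get
\begin{equation}\label{eq:law}
\text{law of }S_t=(q+1)^{-n}\sum_Jc_t(J)\mu_J,\qquad Z_0=\Big(\frac q{q+1}\Big)^n\sum_Jc_d(J).
\end{equation}
Let $r(I)$ be the maximum, over proper $J$, of the sum of $K_I(J,J')$ over proper $J'$. This quantity is submultiplicative. The first part of the next lemma is the argument behind~\cite[Theorem~3]{DHB}.

\begin{lemma}\label{lem:gap}
If $I$ contains $j$ blocks, then $r(I)\le\eta^j$. Moreover, $\sigma(I)^2\le r(I)\,r(I^{\mathrm{rev}})$, where $I^{\mathrm{rev}}$ lists the rounds in reverse order. In particular, $\sigma_b\le\eta$.
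\end{lemma}

\begin{proof}
A row of $K_e$ sums to $\eta$ if $e$ splits the set, and to $1$ otherwise. A set changes only when it is split, and a connected block has an edge that splits any given proper set. This proves the first claim.

The measures $\mu_\emptyset,\mu_V$ are stationary. On the quotient by their span, the rounds $I$ followed by $I^{\mathrm{rev}}$ have $\ell^1$-norm at most $r(I)r(I^{\mathrm{rev}})$ in the basis $(\mu_J)$. The same operator has an eigenvector $f\bar\pi$ with eigenvalue $\sigma(I)^2$, where $f\neq0$ has mean zero. This eigenvector has total mass zero and no mass at $\emptyset$, so it is not in the span.
\end{proof}

\section{Aggregating the Growth Factors}

Given weights $\alpha_{t,i}\ge0$, put
\[
X_t:=\sum_{i\in S_t}\alpha_{t,i},\qquad W:=\sum_tX_t,\qquad A_t:=\sum_i\alpha_{t,i},\qquad A:=\sum_tA_t,
\]
and let $A^{(b)}$ be the sum of the $A_t$ over block $b$. In view of \eqref{eq:Z}, we study the two transforms
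\[
\Gamma(z):=\Eb\big[e^{-zW}\varphi(S_d)\big],\qquad \Theta(z):=\Eb\big[e^{-zW}\big].
\]

\begin{theorem}\label{thm:main}
Fix $q,\ell$, $\Lambda>0$ and $\xi\in(0,1)$. There is a constant $C$ with the following property. Consider an $(\ell,L)$-connected architecture with $n\ge C$ and $L\ge C\log n$, and weights $0\le\alpha_{t,i}\le\Lambda/n$, $1\le t\le d$, such that
\[
\sigma_b\exp\big(pA^{(b)}\big)\le1-\xi\qquad\text{for every block }b.
\]
Then $\Gamma$ and $\Theta$ have no zeros in the disc $|z|\le1$. Let $f:=\log(\Gamma/\Gamma(0))$ and $g:=\log\Theta$, with $f(0)=g(0)=0$. There is a real $B$ with $|B|\le C$ such that, on this disc,
\begin{enumerate}[(i)]
\item $|f(z)-g(z)|\le C|z|$,
\item $|f(z)+z(\bar pA-B)|\le C\big(|z|+|z|^2L\big)/n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) says that the logarithm of the signal equals the aggregated expected loss $-z\bar pA$, up to a bounded boundary term and an error of order $1/n$ per block. The white-noise approximation needs errors this small. We allow complex $z$ so that Cauchy's estimate yields a bound on $f''$.
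\end{remark}

We first outline the proof. Let $\nu_b$ be the transform after $b$ blocks, with the expected loss divided out. We write $\log\nu_L$ as a sum of logarithmic growth factors $\log(\nu_{b+1}/\nu_b)$. These factors are very close to $1$ once the weighted law of the process is close to $\bar\pi$ in $L^2$, and we show that it then stays close (\cref{sec:stationary}). It gets there within $O(\log n)$ blocks (\cref{sec:shrink}). For those first blocks we need no information about the individual factors, since we estimate their aggregate by a concentration argument (\cref{sec:initial}). By reversibility, the measurement at the end of the circuit acts as a second initial condition.

\subsection{Shrinking Phase: Noiseless Circuits}\label{sec:shrink}

Let $\delta:=\frac{1-\eta}{1+\eta}$ and $m_0:=\lceil\delta^{-1}\log(2n)\rceil$. We exhibit a shrinking process whose expected shrinking factor is at least $\delta$ in every block. The number $m_0$ is chosen so that the aggregate of $\log(1-\delta)$ over $m_0$ blocks is at most $-\log(2n)$.

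\begin{lemma}\label{lem:shrink}
For an $(\ell,L)$-connected architecture with $L\ge m_0$ we have $Z_0\le4$. Moreover, under $\Eb$, the density of the support process after $m_0$ blocks has norm at most $3$.
\end{lemma}

\begin{proof}
Identify sets with vectors in $\mathbb F_2^V$, and order the gates. For $e=\{i,j\}$, the matrix $K_e$ is a mixture of three operations. With probability $1-\eta$, \textsc{Test} discards the vector if its coordinates $i$ and $j$ differ. With probability $\eta/2$ each, \textsc{Copy} overwrites one of these coordinates with the other.

For a choice $\omega$ of one operation per gate, let $N(\omega)$ be the number of initial vectors that are never discarded. These vectors form a subspace. Let $\mathbf Q$ be the law of $\omega$ reweighted by $N(\omega)$. If we draw $\omega$ from $\mathbf Q$ and then a uniform surviving vector, the final vector has law proportional to $c_d$.

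Fix all operations but one, at a gate on $\{i,j\}$. Among the vectors that survive when this operation is a \textsc{Copy}, at least half have equal coordinates $i$ and $j$ at that gate, since this is one linear condition. Those vectors also survive when it is a \textsc{Test}. Hence under $\mathbf Q$, given any other operations, a gate is a \textsc{Test} with probability at least $(1-\eta)/(1-\eta+2\eta)=\delta$.

We maintain a partition $\mathcal P$ of $V$, starting with singletons, such that all surviving vectors are currently constant on its parts. Call a gate \emph{crossing} if its endpoints lie in different parts. At a crossing gate, \textsc{Test} merges the two parts, and \textsc{Copy} moves the overwritten vertex into the other part. The number of parts never increases.

A block that starts with $k$ parts has at least $k-1$ crossing gates. To see this, keep a second partition, equal to $\mathcal P$ at the start of the block, and merge the parts of the two endpoints at every crossing gate. It is always coarser than $\mathcal P$. At the end, every edge of the block lies within one of its parts, so it is trivial.

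It follows that each block multiplies the conditional expectation of $|\mathcal P|-1$ by at most $1-\delta$. At the end, $\mathbf Q[|\mathcal P|>1]\le n(1-\delta)^L\le1/2$. Therefore $\sum_Jc_d(J)\le2(c_d(\emptyset)+c_d(V))=4c_d(V)$. Comparing total masses in \eqref{eq:law} gives $c_d(V)q^n\le(q+1)^n$, and so $Z_0\le4$.

Finally, apply this to the first $m_0$ blocks followed by their mirror image. By \eqref{eq:Z} and self-adjointness, the squared norm in the statement equals $\frac{q^n+1}{q^n-1}(Z_0-1)\le5$.
\end{proof}

\subsection{Initial Phase: Concentration}\label{sec:initial}

In this subsection, expectations without a bar refer to the unconditioned support process. We begin with the Lee--Yang property.

\begin{lemma}\label{lem:LY}
For every $t$, the polynomial $Q_t(x):=\sum_Jc_t(J)\prod_{i\notin J}x_i$ does not vanish when all $|x_i|<1$.
\end{lemma}

\begin{proof}
This holds for $Q_0=\prod_i(1+x_i)$. Consider a gate on $\{i,j\}$, and fix the other variables in the open unit disc. Before the gate, write the polynomial as $k_0+k_1x_i+k_2x_j+k_3x_ix_j$. By induction $k_0\ne0$ and
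\[
k_0+(k_1+k_2)x+k_3x^2=k_0(1+y_1x)(1+y_2x)\qquad\text{with }|y_1|,|y_2|\le1.
\]
After the gate, the polynomial is
\[
k_0\Big(\big[1+\tfrac\eta2(y_1+y_2)\big]+\big[y_1y_2+\tfrac\eta2(y_1+y_2)\big]x_ix_j\Big).
\]
As $\eta<1$, the first bracket has no zeros on the closed bidisc. The two brackets have equal modulus when $|y_1|=|y_2|=1$. By the maximum principle, the second never exceeds the first in modulus, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:oneround}
Let $X:=\sum_{i\in S_t}\alpha_i$, where $\alpha_i\in[0,1]$. Then
\begin{enumerate}[(i)]
\item $\E e^{\zeta(X-\E X)}\le e^{12n\zeta^2}$ for real $|\zeta|\le1/6$,
\item $|\Cov[X,\chi_J(S_t)]|\le(|J|+3)q^{-|J|}$ for every $J\subseteq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_i:=1-p+px_i$. By \eqref{eq:law},
\begin{equation}\label{eq:gf}
\E\prod_{i\in S_t}x_i=(q+1)^{-n}\sum_Jc_t(J)\prod_{i\in J}qy_i=(q+1)^{-n}\Big(\prod_iqy_i\Big)Q_t\Big(\frac1{qy_1},\dots,\frac1{qy_n}\Big).
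\end{equation}
This is nonzero if all $|y_i|>1/q$. That condition holds for $x_i=e^{\zeta\alpha_i}$ and complex $|\zeta|\le1/3$, since then $|y_i-1|<0.4$.

For (i), the function $\log\E e^{\zeta X}$ is analytic for $|\zeta|\le1/3$, vanishes at $0$, and has real part at most $n/3$. By \cref{lem:tools}(i), its $k$-th Taylor coefficient is at most $(2n/3)3^k$ in modulus. Summing over $k\ge2$ gives the claim.

For (ii), let $X':=\sum_{i\in S_t\setminus J}\alpha_i$. In \eqref{eq:gf}, set $x_i=e^{\zeta\alpha_i}$ for $i\notin J$, and $y_i=y$ for $i\in J$. By \cref{lem:LY}, we obtain a polynomial in $y$ of degree exactly $|J|$ whose roots lie in $|y|\le1/q$. Its value at $y=1$ is $\E e^{\zeta X'}$, and its value at $y=q^{-2}$ is $\E[e^{\zeta X'}\chi_J(S_t)]$. Every $y$ with $|y|\le1/q$ satisfies $|q^{-2}-y|\le|1-y|/q$. Hence
\[
\left|\frac{\E[e^{\zeta X'}\chi_J(S_t)]}{\E e^{\zeta X'}}\right|\le q^{-|J|}\qquad\text{for }|\zeta|\le1/3.
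\]
The value at $\zeta=0$ gives $\E\chi_J(S_t)\le q^{-|J|}$. Cauchy's estimate for the derivative at $0$ gives $|\Cov[X',\chi_J(S_t)]|\le3q^{-|J|}$. Finally, $(X-X')\chi_J(S_t)=0$, so $X-X'$ contributes at most $|J|q^{-|J|}$.
\end{proof}

Next we aggregate these estimates over rounds. We allow weights at time $0$, because we will also read the circuit backwards.

\begin{lemma}\label{lem:aggregate}
Fix $q,\ell$. Let $W=\sum_{t=0}^{\tau-1}X_t$, with weights in $[0,1]$, on an $(\ell,L)$-connected architecture. Then
\begin{enumerate}[(i)]
\item $0\le pA-\E W\le O(n)+n\tau q^{-n}$,
\item $\Var[W]=O(n\tau+n\tau^2q^{-n/2})$,
\item $\E e^{\zeta(W-\E W)}\le e^{12n\tau^2\zeta^2}$ for real $|\zeta|\le1/(6\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t'\le t$ and $v\in V$. Run the growth chain from $\{v\}$ through the rounds $t,t-1,\dots,t'+1$, independently of the support process, and call the result $J$. By \eqref{eq:dual}, $\Pro[v\notin S_t\mid S_{t'}]$ is the average of $\chi_J(S_{t'})$ over $J$. These rounds contain $j\ge(t-t')/\ell-2$ blocks, so \cref{lem:gap} gives
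\begin{equation}\label{eq:decay}
\E\big[q^{-|J|}\one_{J\ne\emptyset}\big]\le\eta^j+q^{-n}.
\end{equation}
Take $t'=0$. Then $\Pro[v\notin S_t]=\E q^{-|J|}$, whereas starting from $\pi$ gives $q^{-2}=\E q^{-2|J|}$. The difference is nonnegative and bounded by \eqref{eq:decay}. Summing over $v$ and $t$ proves (i).

For (ii), note that $\chi_\emptyset$ is constant and that $(k+3)q^{-k}\le3q^{-k/2}$ for $k\ge1$. By \cref{lem:oneround}(ii), Cauchy--Schwarz and \eqref{eq:decay},
\[
|\Cov[X_{t'},\one_{v\notin S_t}]|\le3(\eta^j+q^{-n})^{1/2}.
\]
Now sum over $v$, $t$ and $t'$. Part (iii) follows from \cref{lem:oneround}(i) and H\"older's inequality.
\end{proof}

\begin{corollary}\label{cor:initial}
Fix $q,\ell,\Lambda,C_0$. Let $W=\sum_{t=0}^{\tau-1}X_t$, with $\tau\le C_0\log n$ and weights in $[0,\Lambda/n]$. Then $B:=\bar pA-\Eb W=O(1)$, and for complex $|z|\le1$,
\[
\Eb e^{-z(W-\bar pA)}=e^{zB}\Big(1+O\Big(\frac{|z|^2\log n}n\Big)\Big).
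\]
\end{corollary}

\begin{proof}
Apply \cref{lem:aggregate} to $nW/\Lambda$. We condition on an event of probability $1-q^{-n}$, outside which $W=0$. So $\Eb W-\E W$ is exponentially small in $n$, and part (i) gives $B=O(1)$.

Let $Y:=W-\Eb W$. Part (ii) gives $\Eb Y^2=O(\log n/n)$. Part (iii) gives $\Eb e^{\zeta|Y|}=O(1)$ for $\zeta:=\sqrt n/(6\Lambda\tau)$. Since $\zeta\ge2$, it follows that
\[
\Eb\big[|Y|^3e^{|Y|}\big]=O(\zeta^{-3})=O(n^{-3/2}\log^3n).
\]
Taylor's formula now yields $\Eb e^{-zY}=1+O(|z|^2\log n/n)$.
\end{proof}

\subsection{Stationary Phase: Growth Factors of Blocks}\label{sec:stationary}

We now work in the setting of \cref{thm:main}, with $|z|\le1$. Let $H_t$ be multiplication by $\exp(-z(X_t-\bar pA_t))$, where $X_t$ is viewed as a function of the current set. For a block $b$ with rounds $t_1,\dots,t_2$, put
\[
M_b:=H_{t_2}\Pi_{t_2}\cdots H_{t_1}\Pi_{t_1},
\]
and let $M_b^T$ be its transpose for $\langle\cdot,\cdot\rangle$. The next lemma shows that the noise weakens the contraction of a block by at most the factor $\exp(pA^{(b)})$, up to a vanishing error. This is what makes our threshold sharp.

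\begin{lemma}\label{lem:block}
Let $M\in\{M_b,M_b^T\}$ and $\beta:=\ell\Lambda e^{\ell\Lambda}|z|/\sqrt n$. Then
\begin{enumerate}[(i)]
\item $\|M1-1\|\le\beta$ and $|\langle1,M1\rangle-1|\le\beta^2$,
\item $\|Mw\|\le(1-\xi/2)\|w\|$ whenever $\langle1,w\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the support process through the block, starting from $\bar\pi$, and let $Y$ be the sum of the $X_t-\bar pA_t$. It has mean zero and satisfies $|Y|\le\ell\Lambda$. Under $\bar\pi$, each $X_t$ has variance at most $\Lambda^2/n$, so $Y$ has second moment at most $\ell^2\Lambda^2/n$. The function $M1$ is the conditional expectation of $e^{-zY}$ given the last set or the first set. Part (i) follows by Taylor's formula.

For (ii), we move the multipliers past the projections. For a function $h$ on subsets of $V$, let $\Lip(h)$ be its largest change when one vertex is added or removed. Given the information that defines $\Pi_t$, the edges of $G_t$ are independent. So by \cref{lem:tools}(ii), the conditional variance of $h$ is at most $n\Lip(h)^2$. By the conditional Cauchy--Schwarz inequality, for any $w$,
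\begin{equation}\label{eq:commute}
\|\Pi_t(hw)-(\Pi_th)(\Pi_tw)\|=\big\|\Pi_t\big((h-\Pi_th)w\big)\big\|\le\sqrt n\,\Lip(h)\,\|w\|.
\end{equation}
Also $\sup|\Pi_th|\le\sup|h|$. We have $\Lip(\Pi_th)\le2\Lip(h)$, because changing one vertex affects at most one edge.

Each $H_t$ has Lipschitz constant $O(1/n)$. It satisfies $\sup|H_t|\le e^{\bar pA_t}$, since $\bar p\ge1/2$. We apply \eqref{eq:commute} at most $\ell$ times, each time to a multiplier with Lipschitz constant $O(1/n)$. This shows that $M$ differs by $O(n^{-1/2})$ in operator norm from $hT$. Here $T$ is the product of the projections in $M$, and $h$ is a multiplier with $\sup|h|\le\exp(\bar pA^{(b)})$. Consequently, for $w$ of mean zero,
\[
\|Mw\|\le\big(\sigma_b\exp(\bar pA^{(b)})+O(n^{-1/2})\big)\|w\|\le(1-\xi/2)\|w\|.\qedhere
\]
\end{proof}

We can now combine the three phases.

\begin{proof}[Proof of \cref{thm:main}]
Let $v_b:=M_b\cdots M_1\varphi$, and write $v_b=\nu_b+v_b^\perp$ with $\nu_b:=\langle1,v_b\rangle$. Thus $\nu_b$ is the expectation in \cref{cor:initial} for the first $b$ blocks. By \cref{lem:block},
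\begin{equation}\label{eq:rec}
|\nu_{b+1}-\nu_b|\le\beta^2|\nu_b|+\beta\|v_b^\perp\|,\qquad \|v_{b+1}^\perp\|\le\beta|\nu_b|+(1-\xi/2)\|v_b^\perp\|.
\end{equation}

\paragraph{Phase 1: the first $m$ blocks.} Pointwise, $|v_{m_0}|$ is at most $e^{\ell\Lambda m_0}$ times the noiseless density. So \cref{lem:shrink} gives $\|v_{m_0}^\perp\|\le3e^{\ell\Lambda m_0}$, which is polynomial in $n$. Choose $m=O(\log n)$ with $m\geq m_0$ and
\[
3e^{\ell\Lambda m_0}(1-\xi/2)^{m-m_0}\le1/n,
\]
and take $C$ large enough that $L\ge2m$. By \cref{cor:initial}, $|\nu_b|$ is bounded above and below by positive constants for $b\le m$, and
\begin{equation}\label{eq:start}
\log\nu_m=zB_1+O(|z|^2\log n/n),\qquad B_1=O(1).
\end{equation}
The second inequality in \eqref{eq:rec} then gives $\|v_m^\perp\|=O(\beta+1/n)$.

\paragraph{Phase 2: the remaining blocks.} Put $w_b:=v_b^\perp/\nu_b$. We claim that for a large constant $C_1\ge8/\xi$ and all $b\ge m$, we have $\nu_b\ne0$ and
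\begin{equation}\label{eq:ind}
\|w_b\|\le C_1\big(\beta+n^{-1}(1-\xi/4)^{b-m}\big).
\end{equation}
This holds for $b=m$. If it holds for $b$, then \eqref{eq:rec} gives $\nu_{b+1}/\nu_b=1+O(1/n)$. For large $n$ we deduce $\|w_{b+1}\|\le2\beta+(1-\xi/4)\|w_b\|$, which completes the induction. Inserting \eqref{eq:ind} into \eqref{eq:rec} bounds the growth factors:
\begin{equation}\label{eq:factor}
\log\frac{\nu_{b+1}}{\nu_b}=O\Big(\frac{|z|^2}n+\frac{|z|}n(1-\xi/4)^{b-m}\Big).
\end{equation}
These logarithms, taken on the principal branch, are analytic in $z$ and vanish at $0$. Adding them to \eqref{eq:start} gives
\begin{equation}\label{eq:sum}
\log\nu_b=zB_1+O\big((|z|+|z|^2L)/n\big)\qquad\text{for }m\le b\le L.
\end{equation}

\paragraph{Phase 3: the last $m$ blocks.} Phase 1 applies equally to the reversed circuit. It shows that $M_{L-m+1}^T\cdots M_L^T\varphi=\nu'(1+w')$, where $w'$ has mean zero and norm $O(n^{-1/2})$, and where $\nu'$ satisfies \eqref{eq:start} with some $B_2=O(1)$. Therefore
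\[
e^{z\bar pA}\,\Gamma(z)=\langle\varphi,v_L\rangle=\nu'\,\nu_{L-m}\big(1+\langle w',w_{L-m}\rangle\big),\qquad e^{z\bar pA}\,\Theta(z)=\nu_L.
\]
None of the factors vanishes. The function $k(z):=\log(1+\langle w',w_{L-m}\rangle)$ is analytic and $O(1/n)$ on the disc. By the Schwarz lemma, $k(z)-k(0)=O(|z|/n)$. We obtain
\[
f(z)=-z\bar pA+\log\nu'+\log\nu_{L-m}+O(|z|/n),\qquad g(z)=-z\bar pA+\log\nu_L.
\]
Part (ii) follows from \eqref{eq:sum}, with $B:=B_1+B_2$. For part (i), note that $\log\nu'=O(|z|)$, and that $\log\nu_L-\log\nu_{L-m}=O(|z|m/n)$ by \eqref{eq:factor}.
\end{proof}

\section{Applications}

We first apply \cref{thm:main} to arbitrary architectures. We then show that the resulting condition is sharp for brickwork circuits.

\subsection{Arbitrary Architectures}

Let $E_b$ be the sum of the error rates $\eps_a$ over the locations in block $b$. For Pauli noise this is the expected number of errors in the block.

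\begin{theorem}\label{thm:general}
Fix $q,\ell$, $\Lambda>0$ and $\xi\in(0,1)$. There is a constant $C$ such that the following holds for every $(\ell,L)$-connected architecture with $n\ge C$ and $L\ge C\log n$, and all unital noise with $\eps\le\Lambda/n$.
\begin{enumerate}[(i)]
\item If $\sigma_be^{E_b}\le1-\xi$ for all $b$, then $|\log(F/\Phi)|\le C\eps n$.
\item If in addition $L\le q^n$, then $\big|\log F+\sum_a\eps_a\big|\le C(\eps n+\eps^2s)$.
\item If $\sigma_be^{2E_b}\le1-\xi$ for all $b$, then with $\Delta:=\eps^2s+\sum_a\gamma_a$,
\[
\E\,\|\Pno-\Pwn\|_{\mathrm{TV}}\le F\sqrt{e^{C\Delta}-1}.
\]
\end{enumerate}
\end{theorem}

By \cref{lem:gap}, the hypothesis of (i) holds on every such architecture if $\max_bE_b$ is at most a constant below $\log\frac{q^2+1}{2q}$. The hypothesis of (iii) holds below half of this value. For Pauli noise $\Delta=O(\eps^2s)$, so the bound in (iii) is $O(F\eps\sqrt s)$ as long as $\eps^2s=O(1)$.

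\begin{proof}
We may assume $\eps>0$. Let $\theta_a:=-\log\lambda_a$, so that $p\theta_a=\eps_a(1+O(\eps))$. Take $j=1$ for (i) and (ii), and $j=2$ for (iii). Put
\[
c:=\frac\xi{4\ell},\qquad R:=j+\frac c{\eps n},\qquad \alpha_a:=R\theta_a,\qquad z_0:=\frac1R\le\frac{\eps n}c,
\]
and give weight $0$ to uncovered vertices. Then $\alpha_a=O(1/n)$. Since $E_b\le\ell\eps n$, we have
\[
pA^{(b)}\le jE_b+c\ell+O(1/n)\le jE_b+\xi/2.
\]
As $(1-\xi)e^{\xi/2}\le1-\xi/2$, \cref{thm:main} applies with $\xi/2$ in place of $\xi$. By \eqref{eq:Z}, $F=e^{f(z_0)}$ and $\Phi=e^{g(z_0)}$, which proves (i). \cref{thm:main}(ii) gives
\[
\log F=-\bar p\sum_a\theta_a+O(\eps n+\eps^2nL).
\]
This proves (ii), since $\bar p-p=O(q^{-2n})$ and $s=\Theta(nL)$.

For (iii), \cref{thm:main}(ii) shows that $f$ is within $O(L/n)$ of a linear function on the unit disc. The segment $[0,2z_0]$ has distance at least $c/(2\Lambda+c)$ from the unit circle. By Cauchy's estimate, $f''=O(L/n)$ on this segment, and so
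\[
f(2z_0)-2f(z_0)=O(z_0^2L/n)=O(\eps^2s).
\]
Since $u_a\ge\lambda_a^2$, we have $\wt(u)\le\wt(\lambda^2)\prod_a(u_a/\lambda_a^2)$. Hence \eqref{eq:Z} gives
\[
\frac{(Z_2-1)(Z_0-1)}{(Z_1-1)^2}\le\exp\Big(f(2z_0)-2f(z_0)+\sum_a\gamma_a/\lambda_a^2\Big)\le e^{C\Delta}.
\]
Expanding the square and using the definition of $F$,
\begin{equation}\label{eq:meansquare}
q^n\E\sum_x\big(\Pno(x)-\Pwn(x)\big)^2=(Z_2-1)-F^2(Z_0-1).
\end{equation}
The right-hand side is at most $F^2(Z_0-1)(e^{C\Delta}-1)$, and $Z_0-1\le3$ by \cref{lem:shrink}. By Cauchy--Schwarz, the expected total variation distance is at most half the square root of \eqref{eq:meansquare}.
\end{proof}

\subsection{Brickwork Circuits}

\begin{definition}[Brickwork]
Let $V=(\mathbb Z/N\mathbb Z)^D$ with $N$ even, so that $n=N^D$. A \emph{period} consists of $2D$ rounds. For $i=1,\dots,D$ in turn, it applies first the edges $\{x,x+e_i\}$ with $x_i$ even, and then those with $x_i$ odd. The depth $d$ is a multiple of $2D$.
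\end{definition}

Each period is connected, and each round has $n$ locations. The same pattern is defined on $\mathbb Z^D$. There, start the support process from a single vertex and put
\[
\Upsilon_k:=\E\big[(q+1)^{-|S_{2Dk}|}\big],\qquad \kappa_c:=-\lim_{k\to\infty}\frac{\log\Upsilon_k}{2Dk}.
\]
All starting vertices are equivalent under the even translations and the reflections $x_i\mapsto1-x_i$.

\begin{theorem}\label{thm:sharp}
Fix $q\ge2$ and $D\ge1$. The limit $\kappa_c$ exists and lies in $(0,\infty)$. For $D=1$ it equals $2\log\frac{q^2+1}{2q}$. Fix $\kappa>0$, and suppose that every location has error rate $\eps=\kappa/n$. There are constants $c,C>0$ such that, for $n\ge C$ and $d\ge C\log n$:
\begin{enumerate}[(i)]
\item If $\kappa<\kappa_c$, then $1/C\le F/\Phi\le C$.
\item If $\kappa>\kappa_c$ and $d\le cN$, then $F/\Phi\ge e^{cd}$.
\item If $\kappa<\kappa_c/2$, the noise is Pauli and $d\le n$, then $\E\,\|\Pno-\Pwn\|_{\mathrm{TV}}\le CF\sqrt{d/n}$.
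\end{enumerate}
\end{theorem}

\cref{thm:general} gives a sufficient condition in terms of singular values, while the lower bound on $F$ will come from operators that start on one qudit. The following lemma shows that these two bounds meet.

\begin{lemma}\label{lem:brick}
The limit $\kappa_c$ exists, lies in $(0,\infty)$, and equals $2\log(1/\eta)$ for $D=1$. Moreover, let $\kappa'<\kappa_c$. For all large $k$, and all $N$ large in terms of $k$, an interval $I$ of $k$ periods satisfies $\sigma(I)\le e^{-2Dk\kappa'}$.
\end{lemma}

\begin{proof}
Write $r_k$ for $r(I)$. Reversing time gives an isomorphic architecture: reverse the order of the coordinates and translate by $(1,\dots,1)$. So $\sigma(I)\le r_k$ by \cref{lem:gap}. We always take $N$ so large that a set started from one vertex cannot wrap around the torus within $k$ periods.

Let $r_k^\circ:=\sum_{J\ne\emptyset}K_I(\{v\},J)$. Evolve the measure $\mu_{\{v\}}$, which has mass $qp$ at $\{v\}$ and the rest at $\emptyset$, and integrate the function $(q+1)^{-|S|}-\one_{S=\emptyset}$. By \eqref{eq:dual}, $qp\Upsilon_k=\sum_JK_I(\{v\},J)(1-q^{-|J|})$. Thus
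\begin{equation}\label{eq:single}
r_k^\circ/2\le qp\Upsilon_k\le r_k^\circ\le r_k\le\eta^k.
\end{equation}
The support process stays at its starting vertex for a whole period with probability $c_0:=(q^2+1)^{-2D}$. Hence
\begin{equation}\label{eq:prepend}
\Upsilon_{k+1}\ge c_0\Upsilon_k.
\end{equation}
These two displays show that the limit, if it exists, is positive and finite.

\medskip\noindent\textbf{Case 1: $D=1$.} After the first round, a set is a union of edges of that round. If it is proper, at least two edges of the next round split it. The same holds in each later round, so $r_k\le\eta^{2(2k-1)}$. A nonempty set that descends from one vertex is an interval, and is split exactly twice in each round after the first. Half its length performs a lazy simple random walk, which avoids $0$ with probability $\Omega(k^{-1/2})$. Thus $r_k^\circ=\Omega(k^{-1/2}\eta^{4k})$, and both claims follow from \eqref{eq:single}.

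\medskip\noindent\textbf{Case 2: $D\ge2$.} We show that $r_k=O(\Upsilon_k)$, with a constant that does not depend on $k$.

First consider small sets. The growth chain can be realized as follows. At a gate on $e$, choose a random subset of $e$: all of $e$ with probability $\frac{q^2-1}{q^2+1}$, and each single endpoint with probability $\frac1{q^2+1}$. Put both endpoints in the new set if the old set meets the chosen subset, and neither otherwise. In this coupling, the set started from $J$ is the union of the sets started from its elements. If the union is nonempty, then one of these sets is nonempty and no larger than the union. Therefore, for an interval $I'$ of $k'\le k$ periods,
\begin{equation}\label{eq:small}
\sum_{J'\ne\emptyset}K_{I'}(J,J')\le|J|\,q^{|J|-1}\,r_{k'}^\circ.
\end{equation}
By symmetry under complements, the total weight of proper sets obeys the same bound with $|V\setminus J|$ in place of $|J|$.

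Next consider a set $J$ whose edge boundary $\partial J$ at the start of a period has more than $h$ edges. Each of these edges has an endpoint that changes during the period, since otherwise the gate on that edge would split the set and change one. Every split changes one vertex, which has degree $2D$. So every trajectory is split at least $h/(2D)$ times in this period, and the total weight is multiplied by at most $\eta^{h/(2D)}$. Fix $h$ with $\eta^{h/(2D)}\le c_0/2$.

If instead $|\partial J|\le h$, then $J$ or its complement has at most $h^2$ elements, by \cref{lem:tools}(iii). Classify the trajectories by the number $t$ of periods before this first happens. Using \eqref{eq:small}, \eqref{eq:single} and \eqref{eq:prepend}, we get
\[
r_k\le(c_0/2)^k+O(1)\sum_{t=0}^{k-1}(c_0/2)^t\,\Upsilon_{k-t}=O(\Upsilon_k).
\]
Since $r_k$ is submultiplicative, \eqref{eq:single} now gives $\Upsilon_{k+k'}=O(\Upsilon_k\Upsilon_{k'})$. The limit exists by Fekete's lemma, and $\sigma(I)\le r_k=O(\Upsilon_k)$ proves the last claim.
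\end{proof}

\begin{proof}[Proof of \cref{thm:sharp}]
For (i) take $j=1$, and for (iii) take $j=2$, so that $j\kappa<\kappa_c$. A block of $k'$ periods has $E_b=2Dk'\kappa$. By \cref{lem:brick}, we can fix $k$ so that $\sigma_be^{jE_b}\le1/2$ for all blocks with $k\le k'<2k$ periods, once $N$ is large. Divide the circuit into such blocks and apply \cref{thm:general}. For (iii), note that $\Delta=O(d/n)$.

For (ii), let $\theta:=-\log\lambda_a=\kappa/(pn)+O(n^{-2})$ and $k:=d/(2D)$. In \cref{lem:moments}, keep only the empty set and the trajectories with $S_0=\{v\}$, for a fixed vertex $v$. The latter event has probability $(q-1)q^{-n}$. On it, $|S_t|\le(2d+1)^D$ in every round, and the process does not wrap around the torus if $c$ is small. Hence
\begin{equation}\label{eq:lowerF}
Z_1-1\ge(q-1)\exp\big(-\theta d(2d+1)^D\big)\,\Upsilon_k.
\end{equation}
For $d\le cN$ we have $\theta(2d+1)^D\le2\kappa(3c)^D$, and $Z_0-1\le3$ by \cref{lem:shrink}. Put $\iota:=(\kappa-\kappa_c)/3$. For small $c$ and large $d$ it follows that $\log F\ge-(\kappa_c+\iota)d$.

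To bound the fidelity, let $W:=\sum_{t=1}^d|S_t|$. Then $\Phi=\Eb e^{-\theta W}\le2\,\E e^{-\theta W}$. For small $c$ we have $\theta(d+1)\le1/6$, so parts (i) and (iii) of \cref{lem:aggregate} give
\[
\log\Phi\le\log2-\theta\big(pnd-O(n)\big)+12n(d+1)^2\theta^2\le-\kappa d+O(1+d^2/n).
\]
As $d^2/n\le cd$, this is at most $-(\kappa-\iota)d$ for small $c$ and large $d$. Therefore $F/\Phi\ge e^{\iota d}$.
\end{proof}

\begin{remark}\label{rem:half}
The constant $\kappa_c/2$ in (iii) is optimal in mean square. Let $\kappa_c/2<\kappa<\kappa_c$ and $C\log n\le d\le cN$. The bound \eqref{eq:lowerF} holds for $Z_2-1$ with $2\theta$ in place of $\theta$, since $u_a\ge\lambda_a^2$. On the other hand, $F^2=e^{-2\kappa d+O(1)}$ by \cref{thm:general}(ii). So for small $c$, the error \eqref{eq:meansquare} exceeds $F^2$ by a factor that is exponential in $d$.
\end{remark}

\section{Conclusions}

We proved that the cross-entropy benchmark of brickwork circuits has a sharp transition at a constant number of errors per layer. We also established the white-noise approximation at error rates of order $1/n$, for all architectures made of connected blocks of bounded depth. Both results come from adding up logarithmic growth factors of the support process, with a Lee--Yang property supplying the concentration that is needed before the process has mixed.

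Several cases remain open. We do not treat the critical point $\eps n=\kappa_c$, or the value of $\kappa_c$ for $D\ge2$ beyond its definition as a limit. We do not know whether $\kappa_c/2$ is also the threshold for white noise in total variation. Our proofs do not cover non-unital noise, or the model in which each gate acts on a freshly sampled pair and one averages over the pairs. Finally, experiments typically use a fixed entangling gate, for which the spin representation can have negative weights. It would be interesting to find substitutes for \cref{lem:shrink,lem:LY} in that setting.

\appendix

\section{Tools}

We use the following standard facts.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}[(i)]
\item \emph{(Carath\'eodory.)} If $\psi(\zeta)=\sum_{k\ge1}\psi_k\zeta^k$ is analytic and $\operatorname{Re}\psi\le M$ for $|\zeta|\le R$, then $|\psi_k|\le2MR^{-k}$ for all $k\geq1$.
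\item \emph{(Efron--Stein.)} Let $h$ be a complex function of $k$ independent random variables, and suppose that changing one variable changes $h$ by at most $c$. Then $\E|h-\E h|^2\le kc^2/2$.
\item \emph{(Edge isoperimetry~\cite{BL}.)} In the grid $\{1,\dots,N\}^D$, and hence in the torus, every nonempty set $J$ with $|J|\le N^D/2$ satisfies $|\partial J|\ge|J|^{1-1/D}$.
\end{enumerate}
\end{lemma}

\end{document}
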